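\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Lb}{\underline{L}}
\newcommand{\Pb}{\underline{P}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\Ds}{\mbox{$D \mkern-13mu /$\,}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of energy decay for large solutions of the Maxwell-Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Yang proved energy flux decay, integrated local energy decay and a hierarchy of $r$-weighted estimates for the Maxwell-Klein-Gordon equations on $\mathbb{R}^{3+1}$, for data of any size and any charge in a weighted energy space. We derive the full theorem from two scalar identities for spherical integrals of the solution. One multiplier gives all the estimates outside a light cone, and three explicit monotone quantities give those inside. Neither Gronwall's inequality nor a pigeonhole argument is used.
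\end{abstract}

\section{Introduction}

Let $A$ be a real $1$-form on Minkowski space $(\mathbb{R}^{3+1},m)$, with signature $(-,+,+,+)$. Put $D_\mu=\pa_\mu+\sqrt{-1}A_\mu$ and $F=dA$. The Maxwell-Klein-Gordon equations couple $A$ to a complex scalar field $\phi$ by
\begin{equation}\label{MKG}\tag{MKG}
\pa^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad D^\mu D_\mu\phi=0.
\end{equation}
The Cauchy data $(E,H,\phi_0,\phi_1)$ are the values of $F_{0i}$, $(F_{23},F_{31},F_{12})$, $\phi$ and $D_t\phi$ at $t=0$. They are \textsl{admissible} if $\operatorname{div}E=\Im(\phi_0\overline{\phi_1})$ and $\operatorname{div}H=0$, and their charge is
\[
q_0=\frac1{4\pi}\int_{\mathbb{R}^3}\Im(\phi_0\overline{\phi_1})\,dx.
\]

Smooth solutions exist globally by the work of Eardley-Moncrief \cite{EM}, and finite energy solutions by that of Klainerman-Machedon \cite{KM}. We quote the latter result in the following form; see also \cite[Sections 1 and 3]{KRT}. Its only role here is to supply the solution and smooth approximations to it.

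\begin{thm}[\cite{KM}]\label{thm:KM}
In the Coulomb gauge, \eqref{MKG} is globally well-posed for admissible data with $(A_j,\phi)\in H^1$ and $(\pa_tA_j,\pa_t\phi)\in L^2$, $j=1,2,3$. The solution is a limit of smooth solutions, with $A$, $F$, $\phi$, $\pa\phi$, $D\phi$ converging in $L^2_{loc}(\mathbb{R}^{3+1})$ and in $L^2_{loc}(\{t=0\})$.
\end{thm}

Finite energy data may belong to this class only locally. As usual, the solution is then defined on each backward light cone by finite speed of propagation, after cutting off the data outside the base of the cone.\footnote{With a radial cutoff $\zeta$, replace $A_j$, $\phi_0$, $E$ by $\zeta A_j$, $\zeta\phi_0$, $\zeta E-r^{-2}\om\int_0^r\zeta'(s)\,\om\cdot E(s\om)s^2ds$, which preserves the constraints, and pass to the Coulomb gauge.}

Decay for small data with nonzero charge was established by Lindblad-Sterbenz \cite{LS}. For large data, Yang \cite{Yang} proved the energy decay theorem recalled below. It confirms the conjecture of Shu \cite{Shu} that the charge is felt only outside a forward light cone. Pointwise decay for large data, under hypotheses on higher derivatives, was obtained later by Yang-Yu \cite{YY} and Wei-Yang-Yu \cite{WYY}. Our purpose is to give a simpler proof of the theorem of \cite{Yang}.

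\bigskip

We keep the notation of that paper. Let $(t,r,\om)$ be polar coordinates, with $t\geq0$, and set
\[
u=\tfrac12(t-r),\qquad v=\tfrac12(t+r),\qquad L=\pa_v=\pa_t+\pa_r,\qquad \Lb=\pa_u=\pa_t-\pa_r.
\]
For an orthonormal frame $e_1,e_2$ tangent to the spheres, write $\Ds=(D_{e_1},D_{e_2})$ and
\[
\alpha_i=F_{Le_i},\quad \ab_i=F_{\Lb e_i},\quad \rho=\tfrac12F_{\Lb L},\quad \sigma=F_{e_1e_2},\quad |F|^2=\rho^2+\sigma^2+\tfrac12(|\alpha|^2+|\ab|^2).
\]
Fix $R>1$. For $\tau\in\mathbb{R}$ let
\[
S_\tau=\{u=\tfrac12(\tau-R),\ v\geq\tfrac12(|\tau|+R)\},\qquad \Sigma_\tau=S_\tau\cup\{t=\tau\geq0,\ r\leq R\}.
\]
The cones $S_\tau$, $\tau\leq0$, foliate the exterior region $\{r\geq t+R\}$. The leaves $\Sigma_\tau$, $\tau\geq0$, foliate the interior region $\{r\leq t+R\}$. The energy flux is
\[
E[\phi,F](\Sigma_\tau)=\int_{S_\tau}(|D_L\phi|^2+|\Ds\phi|^2+|\alpha|^2+\rho^2+\sigma^2)r^2dvd\om+\int_{\Sigma_\tau\setminus S_\tau}(|D\phi|^2+|F|^2)dx.
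\]
The chargeless field
\begin{equation}\label{chargeless}
\tilde F=F-q_0r^{-2}\chi_{\{r\geq t+R\}}dt\wedge dr
\end{equation}
differs from $F$ only in the component $\tilde\rho=\rho-q_0r^{-2}\chi_{\{r\geq t+R\}}$. With $\tilde E=E-q_0r^{-2}\chi_{\{r\geq R\}}\om$, the size of the data is measured by
\[
E_0=\int_{\mathbb{R}^3}(1+r)^{1+\gamma_0}(|D\phi_0|^2+|\phi_1|^2+|\tilde E|^2+|H|^2)dx.
\]
As in \cite{Yang}, $\phi_0$ is understood to vanish at infinity, that is, $\phi_0\in L^6$. This convention is needed to exclude solutions such as $\phi\equiv1$, $A\equiv0$.

\begin{thm}[Yang \cite{Yang}]\label{thm:main}
Let $0<\gamma_0\leq1$, $R>1$, and let $(F,\phi)$ be the global solution of \eqref{MKG} with admissible data of charge $q_0$ and $E_0<\infty$. Let $0\leq\gamma<\gamma_0$ and $\ep>0$. Then the following hold for every $\tau\in\mathbb{R}$.
\begin{itemize}
\item[1.] Decay of the energy flux and of the integrated local energy:
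\[
E[\phi,\tilde F](\Sigma_\tau)+\int_{s/\tau\geq1}\int_{\Sigma_s}\frac{|\tilde F|^2+|D\phi|^2}{(1+r)^{1+\ep}}dxds\leq CE_0(1+|\tau|)^{-1-\gamma}.
\]
\item[2.] Decay of the $r$-weighted energies, for $0\leq p\leq1+\gamma$:
\begin{align*}
&\int_{s/\tau\geq1}\int_{S_s}r^{p-1}(|D_L(r\phi)|^2+|\Ds(r\phi)|^2+|r\tilde\rho|^2+|r\alpha|^2+|r\sigma|^2)dvd\om ds\\
&\qquad+\int_{S_\tau}r^p(|D_L(r\phi)|^2+|r\alpha|^2)dvd\om\leq CE_0(1+|\tau|)^{p-1-\gamma}.
\end{align*}
\end{itemize}
Here $C=C(\gamma,\gamma_0,\ep,R,p,q_0)$. For $\tau=0$ the range of $s$ may be either half-line.
\end{thm}

\begin{remark}\label{rem:endpoint}
If $\gamma_0<1$, the proof below also allows $\gamma=\gamma_0$, with $p>0$ in the second part. The charge then causes no loss in the decay rate.
\end{remark}

The main difficulty is that subtracting the Coulomb field produces an error term which has the same scaling as the positive terms and a large coefficient $q_0$. In \cite{Yang} each outgoing cone is cut at a radius $r\sim|u|^{1+\eta}$, and the error is treated by two rounds of Gronwall's inequality at the cost of some decay. The same device is used in \cite{YY}. The exterior energy and local energy estimates are closed afterwards. In the interior, \cite{Yang} follows Dafermos-Rodnianski \cite{DR}: boundary terms on $\{r=R\}$ are estimated, and decay is extracted by a dyadic pigeonhole argument and interpolation.

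We first integrate over the spheres. The conservation laws then become two identities between three nonnegative functions of $(u,v)$. In the exterior, the undifferentiated field can be added to one of these functions, so that the charge term is controlled by the system itself. We multiply the weight $r^\kappa$ by $(r/v)^N$. This factor lies between $1$ and $2^N$, while its derivative supplies a positive term with coefficient $N$. For large $N$ the error is absorbed pointwise in $(u,v)$, and a single integration proves the whole theorem in the exterior. In the interior, all multipliers extend to the axis, and the decay rate is read off from one monotone flux.

Several ingredients are borrowed. The subtraction of the charge and the fractional Morawetz multiplier are from \cite{LS}, the multiplier $r^pL$ is from \cite{DR}, and the radial multiplier goes back to Morawetz \cite{Mor}. The division into two regions with a sharp cutoff is from \cite{Yang}. The identities \eqref{exact} are the analogue of Shen's inward and outward energy formulas for semilinear waves \cite{Shen}. Bounded weights with a useful derivative are familiar from Alinhac's ghost weight \cite{Al}, and $t/r$ is a standard time function near spatial infinity, see e.g.\ \cite{HV}. The closest precedent we know for Section \ref{sec:ext} is the work of Dai-Mei-Wei-Yang \cite{DMWY} on the scattering problem. They cut the exterior along $v=|u|^{1+\eta}$ and, on one of the pieces, absorb the charge term by a multiplier with a large parameter. Our multiplier needs no cut and yields the three kinds of estimates together.

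Section \ref{sec:prelim} reduces the theorem to two estimates for smooth solutions and derives the energy identities. The estimates are proved in Section \ref{sec:ext} for the exterior and in Section \ref{sec:int} for the interior.

\section{Preliminaries and energy identities}\label{sec:prelim}

Let $\psi=r\phi$. We work with the following functions of $(u,v)$, the integrals being over the unit sphere:
\begin{align*}
P&=\int(|D_L\psi|^2+r^2|\alpha|^2)d\om,& W&=\int(|\Ds\psi|^2+r^2\rho^2+r^2\sigma^2)d\om,\\
\Pb&=\int(|D_{\Lb}\psi|^2+r^2|\ab|^2)d\om,& \Phi&=\int|\phi|^2d\om.
\end{align*}
Let $\tilde W$ be $W$ with $\tilde\rho$ in place of $\rho$, and put
\[
Z=\tilde W+\Phi.
\]
Since $rD_L\phi=D_L\psi-\phi$ and $rD_{\Lb}\phi=D_{\Lb}\psi+\phi$, we have, with absolute constants,
\begin{equation}\label{compare}
\begin{split}
\Phi+\int r^2(|D\phi|^2+|\tilde F|^2)d\om&\sim P+\Pb+Z,\\
\int r^2(|D_L\phi|^2+|\Ds\phi|^2+|\alpha|^2+\tilde\rho^2+\sigma^2)d\om&\les P+Z.
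\end{split}
\end{equation}
We write $\cD_\tau=\bigcup_{s\leq\tau}S_s$ in the exterior ($\tau\leq0$) and $\cD_\tau=\bigcup_{s\geq\tau}\Sigma_s$ in the interior ($\tau\geq0$). The value $\tau=0$ is treated in both regions, each with its own boundary value of $\tilde F$ on $S_0$. Spherically symmetric sets are identified with their images in the $(u,v)$-plane.

\subsection{Reduction to smooth solutions on a compact cone}

Fix $1<\kappa<2$, $0<\ep\leq1$ and $V>R$. Consider a smooth solution on $K=\{t\geq0,\ v\leq V\}$, and allow $q_0$ in \eqref{chargeless} to be \emph{any} real number. Set
\[
M=q_0^2+\int_{K\cap\{t=0\}}(1+r)^\kappa(|D\phi|^2+r^{-2}|\phi|^2+|\tilde F|^2)dx.
\]
We shall prove that, with all integrals restricted to $K$,
\begin{align}
E[\phi,\tilde F](\Sigma_\tau)+\iint_{\cD_\tau}\frac{|\tilde F|^2+|D\phi|^2}{(1+r)^{1+\ep}}dxdt&\les M(1+|\tau|)^{-\kappa},\label{goal1}\\
\int_{S_\tau}r^pP\,dv+\iint_{\cD_\tau}r^{p-1}(P+\tilde W)dudv&\les M(1+|\tau|)^{p-\kappa},\qquad 0<p\leq\kappa.\label{goal2}
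\end{align}
Here and below, implicit constants depend only on $\kappa,\ep,R,p,q_0$, and never on $V$.

Let us check that this implies Theorem \ref{thm:main}, in which we may assume $\ep\leq1$. Apply \eqref{goal1} and \eqref{goal2} to the approximations of Theorem \ref{thm:KM}, always with $q_0$ the charge of the given data. The quantities $M$ converge, by Hardy's inequality for the term $r^{-2}|\phi|^2$. The integrals over $S_\tau$ involve only the restrictions to $S_\tau$ of the forms $\phi$, $D\phi$, $F$, ${}^*F$. These forms and their exterior derivatives converge in $L^1_{loc}$, so the restrictions converge as distributions by Stokes' formula. The same applies on the flat part of $\Sigma_\tau$, using also ${}^*D\phi$. By lower semicontinuity of $L^2$ norms, \eqref{goal1} and \eqref{goal2} hold for the given solution.

Next, $|\pa_r|\phi_0||\leq|D\phi_0|$, so the classical Hardy inequality gives
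\[
\int r^{k-2}|\phi_0|^2dx\leq4\int r^k|D\phi_0|^2dx\leq4E_0,\qquad 0\leq k\leq1+\gamma_0.
\]
In particular $8\pi|q_0|\leq\int(r^{-1}|\phi_0|^2+r|\phi_1|^2)dx\leq5E_0$. Hence $q_0^2\leq|q_0|E_0$, and $M\les E_0$ whenever $\kappa\leq1+\gamma_0$. Take $\kappa=1+\frac12(\gamma+\gamma_0)$ and let $V\to\infty$. Then \eqref{goal1} gives the first part of the theorem. Since $r\geq1$ on every $S_s$, the second part follows from \eqref{goal2} with $p$ replaced by $p+\kappa-1-\gamma\in(0,\kappa]$. The choice $\kappa=1+\gamma_0$ gives Remark \ref{rem:endpoint}.

From now on the solution is smooth and all integrals are restricted to $K$.

\subsection{The conservation laws integrated over spheres}

\begin{lem}\label{lem}
For $r>0$ we have
\begin{equation}\label{exact}
\pa_uP+r^{-2}\pa_v(r^2W)=0,\qquad \pa_v\Pb+r^{-2}\pa_u(r^2W)=0.
\end{equation}
In the exterior region, with $\Lambda=1+|q_0|$,
\begin{equation}\label{inexact}
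|\pa_uP+r^{-2}\pa_v(r^2Z)|\leq\frac{2\Lambda}{r}\sqrt{PZ},\qquad
|\pa_v\Pb+r^{-2}\pa_u(r^2Z)|\leq\frac{2\Lambda}{r}\sqrt{\Pb Z}.
\end{equation}
\end{lem}

\begin{proof}
The energy momentum tensor
\[
T_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda-\tfrac14m_{\mu\nu}F_{\lambda\beta}F^{\lambda\beta}+\Re(\overline{D_\mu\phi}D_\nu\phi)-\tfrac12m_{\mu\nu}\overline{D^\lambda\phi}D_\lambda\phi
\]
is divergence free, since by \eqref{MKG} its Maxwell and scalar parts have divergences $-F_{\nu\mu}J^\mu$ and $F_{\nu\mu}J^\mu$. Its trace is $-\overline{D^\lambda\phi}D_\lambda\phi=-\frac12\Box|\phi|^2$, and
\[
T_{LL}=|D_L\phi|^2+|\alpha|^2,\qquad T_{L\Lb}=|\Ds\phi|^2+\rho^2+\sigma^2.
\]
Let $X_\mu=T_{\mu\nu}L^\nu$. As $\nabla_{e_i}L=r^{-1}e_i$ and $\nabla_LL=\nabla_{\Lb}L=0$,
\[
\pa^\mu X_\mu=r^{-1}(T_{e_1e_1}+T_{e_2e_2})=r^{-1}\big(T_{L\Lb}-\tfrac12\Box|\phi|^2\big).
\]
On the other hand, $-2r^2\pa^\mu X_\mu$ equals $\pa_u(r^2X_L)+\pa_v(r^2X_{\Lb})$ plus an angular divergence. Integrating over the sphere and using $r\Box\Phi=-\pa_u\pa_v(r\Phi)$, we get
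\[
\pa_u\int r^2T_{LL}\,d\om+\pa_vW=-2r^{-1}W-\pa_u\pa_v(r\Phi).
\]
This is the first identity in \eqref{exact}, because $r^2|D_L\phi|^2+\pa_v(r|\phi|^2)=|D_L\psi|^2$. The reflection $t\mapsto-t$ gives the second.

In the exterior,
\[
r^2Z=r^2W+\int(|\psi|^2-2q_0r^2\rho+q_0^2)d\om.
\]
The time and radial components of Maxwell's equations, integrated over the sphere, read $\pa_r\int r^2\rho\,d\om=\int r^2J_0\,d\om$ and $\pa_t\int r^2\rho\,d\om=\int r^2J_r\,d\om$. Since $r^2J_\mu=\Im(\psi\overline{D_\mu\psi})$ and $\pa_\mu|\psi|^2=2\Re(\psi\overline{D_\mu\psi})$, it follows that
\[
|\pa_v(r^2Z-r^2W)|\leq2\Lambda\int|\psi||D_L\psi|d\om\leq2\Lambda r\sqrt{\Phi P}\leq2\Lambda r\sqrt{ZP}.
\]
The same holds with $\pa_u$ and $\Pb$. Thus \eqref{exact} implies \eqref{inexact}.
\end{proof}

\subsection{The energy identity for the multiplier $aL+b\Lb$}

Let $Y$ be $W$ or $Z$, and let $a,b\geq0$ be functions of $(u,v)$. As $r=v-u$, the product rule gives
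\begin{equation}\label{identity}
\begin{split}
&\pa_u(aP+bY)+\pa_v(aY+b\Pb)+B\\
&\qquad=a\big(\pa_uP+r^{-2}\pa_v(r^2Y)\big)+b\big(\pa_v\Pb+r^{-2}\pa_u(r^2Y)\big),
\end{split}
\end{equation}
where
\begin{equation}\label{bulk}
B=-(\pa_ua)P-(\pa_vb)\Pb+\Big(\frac{2(a-b)}{r}-\pa_va-\pa_ub\Big)Y.
\end{equation}
When the first two terms of \eqref{identity} are integrated against $dudv$ over a region, a spacelike or null piece $\Gamma$ of the boundary contributes the flux
\begin{equation}\label{flux}
\int_\Gamma(aP+bY)|dv|+(aY+b\Pb)|du|,
\end{equation}
with a plus sign on the future boundary and a minus sign on the past boundary. The flux is nonnegative and increases with $a$ and $b$. In particular the contribution of $\{v=V\}$ can always be dropped.

\section{Estimates in the exterior region}\label{sec:ext}

Let $\tau\leq0$. On $\cD_\tau$ we have $u<0$ and
\begin{equation}\label{geometry}
\tfrac12(1+|\tau|)\leq|u|\leq\tfrac12r\leq v\leq r.
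\end{equation}
In \eqref{identity} take $Y=Z$ and
\[
a=r^\kappa\Big(\frac rv\Big)^N,\qquad b=c|u|^\kappa\Big(1+\frac{|u|^\ep}{v^\ep}\Big),\qquad\text{where}\quad \delta=\frac{2-\kappa}{4},\quad N=\frac{\Lambda^2}{\delta},\quad c=\frac{\ep}{8N}.
\]
Write $g=|u|^{\kappa+\ep}r^{-\ep}$. From \eqref{geometry},
\begin{gather*}
r^\kappa\leq a\leq2^Nr^\kappa,\qquad -r\pa_ua=(N+\kappa)a,\qquad r\pa_va=\Big(\kappa+N-\frac{Nr}{v}\Big)a\leq\kappa a,\\
b\leq2c|u|^\kappa\leq\min\{ca,\,2c\sqrt{ag}\},\qquad \pa_ub\leq0,\qquad -r\pa_vb\geq c\ep g.
\end{gather*}
Since $2-\kappa-2c\geq3\delta$, formula \eqref{bulk} yields
\[
rB\geq(N+1)aP+c\ep g\Pb+3\delta aZ.
\]
By \eqref{inexact}, $r$ times the right side of \eqref{identity} is at most
\[
2\Lambda\sqrt{aZ}\,\big(\sqrt{aP}+2c\sqrt{g\Pb}\big)\leq NaP+4c^2Ng\Pb+2\delta aZ,
\]
where we used $2\Lambda xy\leq\delta x^2+Ny^2$ twice. As $4c^2N=\frac12c\ep$, we conclude that
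\[
\pa_u(aP+bZ)+\pa_v(aZ+b\Pb)+r^{-1}\big(aP+\tfrac12c\ep g\Pb+\delta aZ\big)\leq0.
\]
Integrate this over the triangle $\cD_\tau\cap K$. Its past boundary lies in $\{t=0\}$, where the flux is $\les M$ by \eqref{compare}. Therefore
\begin{equation}\label{exterior}
\int_{S_\tau}(r^\kappa P+|u|^\kappa Z)dv+\iint_{\cD_\tau}\Big(r^{\kappa-1}(P+Z)+\frac{|u|^{\kappa+\ep}}{r^{1+\ep}}\Pb\Big)dudv\les M.
\end{equation}
By \eqref{geometry}, both weights in the first integral are $\gtrsim(1+|\tau|)^\kappa$, and both weights in the second are $\gtrsim(1+|\tau|)^\kappa r^{-1-\ep}$. In view of \eqref{compare} this proves \eqref{goal1}. Since $r^p\leq(1+|\tau|)^{p-\kappa}r^\kappa$ and $\tilde W\leq Z$, the bound \eqref{exterior} also contains \eqref{goal2}.

\section{Estimates in the interior region}\label{sec:int}

Now $\tau\geq0$ and $\tilde F=F$. We take $Y=W$, so that the right side of \eqref{identity} vanishes by \eqref{exact}. Denote the flux \eqref{flux} through $\Sigma_\tau$ by $\cF_\tau[a,b]$. The axis $r=0$ contributes the integral of $(aP+bW)-(aW+b\Pb)$, and $P=\Pb=\Phi$ there. Hence, if $a=b$ on the axis and $B\geq0$,
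\begin{equation}\label{monotone}
\cF_\tau[a,b]\leq\cF_0[a,b],\qquad \iint_{\cD_\tau}B\,dudv\leq\cF_\tau[a,b].
\end{equation}
These follow by integrating over $\cD_0\setminus\cD_\tau$ and over $\cD_\tau$ respectively. It is enough that $a,b$ be continuous up to the axis and $C^1$ away from it, as one sees by removing $\{r<\eta\}$ and letting $\eta\to0$. We make three choices of $(a,b)$.

\bigskip

\emph{Decay of the fluxes.} Let $(a,b)=(f(v),f(u))$ with $f(y)=(y+R)^\kappa$, $y\geq-R/2$. Since $f'$ is concave,
\[
B=\Big(\frac{2}{v-u}\int_u^vf'(y)dy-f'(u)-f'(v)\Big)W\geq0.
\]
On $S_0$ we have $f(v)\les r^\kappa$, $f(u)=|u|^\kappa=(R/2)^\kappa$ and $W\leq2Z+8\pi q_0^2r^{-2}$, with $Z$ taken from the exterior. So \eqref{exterior} with $\tau=0$, together with \eqref{compare} on the initial ball, gives $\cF_0[a,b]\les M$. By \eqref{monotone}, $\cF_\tau[a,b]\les M$. On $\Sigma_\tau$ we have $v+R\geq u+R\geq\frac12(1+\tau)$ and $v+R\geq r$. Comparing weights, we obtain
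\begin{equation}\label{decay}
\cF_\tau[1,1]\les M(1+\tau)^{-\kappa},\qquad \cF_\tau[r^p,0]\les M(1+\tau)^{p-\kappa},\quad 0<p\leq\kappa.
\end{equation}

\emph{The $r$-weighted estimates.} Let $(a,b)=(r^p,0)$ with $0<p\leq\kappa$. Then
\[
B=r^{p-1}\big(pP+(2-p)W\big),
\]
and \eqref{goal2} follows from \eqref{monotone} and \eqref{decay}.

\bigskip

\emph{The integrated local energy estimate.} Let $(a,b)=(2-w,w)$ with $w=(1+r)^{-\ep}$. By convexity $(1-w)/r\geq|w'|$, so
\[
B=|w'|(P+\Pb)+\Big(\frac{4(1-w)}{r}-2|w'|\Big)W\geq|w'|(P+\Pb+W).
\]
As $a,b\leq2$, \eqref{monotone} and \eqref{decay} give
\begin{equation}\label{local}
\cF_\tau[1,1]+\iint_{\cD_\tau}\frac{P+\Pb+W}{(1+r)^{1+\ep}}dudv\les M(1+\tau)^{-\kappa}.
\end{equation}

By \eqref{compare}, this is \eqref{goal1} except for the term $\Phi$ in $Z=W+\Phi$, which we recover by Hardy's inequality. Parametrize $\Sigma_s$ by $r$, and let $\psi'$ be the covariant derivative of $\psi$ along it. Thus $\psi'=\frac12(D_L\psi-D_{\Lb}\psi)$ for $r<R$ and $\psi'=D_L\psi$ for $r>R$. Along $\Sigma_s$,
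\[
\frac{d}{dr}(r\Phi)=-\Phi+2\int\Re(\overline\phi\,\psi')d\om\leq-\tfrac12\Phi+2\big(P+\chi_{\{r\leq R\}}\Pb\big).
\]
For a smooth nonincreasing $\mu(r)\geq0$, integration by parts from $r=0$ shows that $\int\mu\frac{d}{dr}(r\Phi)dr\geq0$. Therefore
\[
\int_{\Sigma_s}\mu\Phi\,dr\leq4\int_{\Sigma_s}\mu\big(P+\chi_{\{r\leq R\}}\Pb\big)dr.
\]
With $\mu=1$ and $s=\tau$, the right side is $\les\cF_\tau[1,1]$. With $\mu=(1+r)^{-1-\ep}$, its integral over $s\geq\tau$ is controlled by the double integral in \eqref{local}, because $drds=2dudv$. This proves \eqref{goal1} in the interior, and with it Theorem \ref{thm:main}.\qed

\end{document}
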